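# Non-planar extensions of 3-connected planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norin and Thomas proved that if an almost 4-connected non-planar graph $H$ contains a subdivision of an almost 4-connected planar graph $G$ on at least seven vertices, then some such subdivision has a jump or a free cross. For triangle-free $G$ they deduced that $H$ has a minor consisting of $G$ and one non-facial edge or two crossing chords of a face. We prove the first statement for every 3-connected planar $G$, with the single exception $(G,H)=(K_4,K_5)$. We prove the second without the triangle-free hypothesis when $G$ has at least nine vertices, and nine is best possible. With one further, necessary outcome, it extends to all 3-connected planar $G\neq K_4$. We also extend the Hegde–Thomas theorem, in which $G$ is only a minor of $H$, from weakly 4-connected to 3-connected $G$.

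## 1. Introduction

Graphs are finite and simple. A graph is *almost 4-connected* if it is 3-connected, has at least five vertices, and has no separation $(A,B)$ of order three with $|A-B|,|B-A|\ge2$. A 3-connected graph on at least five vertices is *weakly* (respectively *internally*) *4-connected* if, for every separation $(A,B)$ of order three, one of $A,B$ induces at most four (respectively three) edges. Both conditions imply almost 4-connectivity.

Let $G$ be a 3-connected planar graph. A *$G$-subdivision* in $H$ is a subgraph $S$ of $H$ that is a subdivision of $G$. We name its branch vertices by the vertices of $G$. The path $S_{xy}$ replacing an edge $xy$ is a *segment*. A *face* of $G$ or $S$ means a facial cycle, and vertices or edges are *cofacial* if some face contains them.

An *$S$-path* is a path of positive length that meets $S$ exactly in its ends. It is a *jump* if its ends are not cofacial. A *cross* on a face $C$ is a pair of disjoint $S$-paths whose ends, the *feet*, alternate on $C$. It is *free* if

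- (F1) no segment contains both ends of either path, and
- (F2) no two segments that share a vertex together contain all four feet.

A *jump extension* of $G$ is $G+uv$, where $u,v$ are not cofacial. A *cross extension* is $G+ac+bd$, where $a,b,c,d$ are distinct and lie on a face in this order.

### Previous results

To my knowledge, the strongest known results of this kind are the following. The first two are the main theorems of [6].

**Theorem A** (Norin and Thomas [6, (1.1)]). *Let $G$ be an almost 4-connected planar graph on at least seven vertices. Let $H$ be an almost 4-connected non-planar graph containing a $G$-subdivision. Then some $G$-subdivision in $H$ has a jump or a free cross.*

Smaller internally 4-connected graphs $G$ are covered by [6, (6.3)].

**Theorem B** (Norin and Thomas [6, (1.2)]). *Let $G$ be an almost 4-connected triangle-free planar graph, and let $H$ be as above. Then a jump extension or a cross extension of $G$ is a minor of $H$.*

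A recent application of Theorem B appears in [7]. Triangles are excluded because Theorem A may produce a cross on a face with three segments. Norin and Thomas call this a drawback and remark that there seems to be no easy way to eliminate such crosses [6, §4].

Hegde and Thomas [3] allow triangles and assume only that $G$ is a minor of $H$, at the cost of stronger connectivity and more outcomes. To *split* a vertex $u$ is to replace it by adjacent vertices $u_1,u_2$ and distribute its edges between them, at least two to each. The split is *planar* if each receives an interval of the cyclic order at $u$. It is then *along* the two faces that acquire the edge $u_1u_2$. An *enlargement* of $G$ is any of the following, where the splits in (E4)–(E7) are planar.

- (E1) A jump extension.
- (E2) A cross extension.
- (E3) A non-planar split.
- (E4) For non-adjacent cofacial $u,v$, split $v$ so that $u,v_2$ are not cofacial, and add $uv_2$.
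- (E5) For an edge $uv$, split $u$ along one face containing $uv$ and $v$ along the other, with $u_1$ adjacent to $v_1$. Add $u_2v_2$.
- (E6) For $u,v,w$ on a face, with $u$ adjacent to neither $v$ nor $w$, split $u$ along that face so that $u_1,u_2,v,w$ occur in order. Add $u_1v$ and $u_2w$.
- (E7) For non-adjacent $u,v$ on a face, split both along that face so that $u_1,u_2,v_1,v_2$ occur in order. Add $u_1v_1$ and $u_2v_2$.

**Theorem C** (Hegde and Thomas [3, Theorem 1.2]). *Let $G$ be a weakly 4-connected planar graph other than the triangular prism. If $G$ is a minor of a weakly 4-connected non-planar graph $H$, then so is some enlargement of $G$.*

### New results

We strengthen all three theorems.

**Theorem 1.** *Let $G$ be a 3-connected planar graph, and let $H$ be an almost 4-connected non-planar graph containing a $G$-subdivision. Unless $G=K_4$ and $H=K_5$, some $G$-subdivision in $H$ has a jump or a free cross.*

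A *3-cut* of $G$ is a set $X$ of three vertices such that $G-X$ is disconnected. Since planar graphs have no $K_{3,3}$ minor, $G-X$ has exactly two components and no face contains $X$. The cut is *essential* if both components have at least two vertices. Otherwise $X$ is the neighbourhood of a vertex of degree three.

For an edge $xy$ and a vertex $v\ne x,y$, let $G(xy,v)$ be obtained by subdividing $xy$ once and joining the new vertex to $v$. If $\{x,y,v\}$ is a 3-cut, this graph is non-planar, and we call it a *T-extension at* that cut.

Call $G$ *exceptional* if it contains a triangle and has a set $Y$ of four vertices such that every other vertex has degree three and all its neighbours in $Y$. The edges leaving $Y$ form a bipartite planar graph, so an exceptional graph has at most eight vertices.

**Theorem 2.** *Let $G\ne K_4$ be a 3-connected planar graph, and let $H$ be an almost 4-connected non-planar graph containing a $G$-subdivision. Then a jump extension, a cross extension or a T-extension of $G$ is a minor of $H$. If $G$ is not exceptional, only T-extensions at essential cuts are needed.*

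An exceptional graph on at least five vertices has a vertex of degree three in a triangle, so it is not internally 4-connected. This gives the following.

**Corollary 3.** *The conclusion of Theorem B holds for every almost 4-connected planar graph $G$ that is not exceptional. This includes those with at least nine vertices and those that are internally 4-connected, as well as the triangle-free ones. In particular, if $G$ is a 4-connected planar triangulation, then $H$ has a minor $G+uv$ for some non-adjacent $u,v$.*

**Theorem 4.** *Let $G$ be a 3-connected planar graph other than $K_4$ and the triangular prism. If $G$ is a minor of an almost 4-connected non-planar graph $H$, then so is an enlargement of $G$, or a T-extension of $G$ at an essential cut that spans exactly one edge.*

The last outcome cannot occur if $G$ is almost 4-connected or is a triangulation. In particular, Theorem 4 contains Theorem C.

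Section 6 shows that nine is best possible in Corollary 3 and that T-extensions cannot be omitted from Theorem 2. It also shows that crosses on triangular faces cannot be omitted from Theorem A. Thus these crosses can be eliminated when the conclusion concerns minors, but not when it concerns subdivisions.

## 2. Preliminaries

Throughout, $G$ is 3-connected and planar, $H$ is almost 4-connected, and $S$ is a subdivision of $G$. We write $xPy$ for the subpath of $P$ from $x$ to $y$. We use these standard facts.

- (P1) Two distinct faces of $S$ meet in at most one vertex or in a segment. Each segment lies on exactly two faces. A face containing an internal vertex of a segment, or both its ends, contains the segment.
- (P2) Two edges at a vertex are cofacial exactly when they are consecutive in its cyclic order. Hence a vertex with three pairwise cofacial edges has degree three.

A *trio* is a set of three pairwise cofacial vertices that is contained in no face. A *triad* of a $G$-subdivision $S$ in $H$ is a union $Q=Q_1\cup Q_2\cup Q_3$ of paths from a vertex outside $S$, the *centre*, to the vertices $x_1,x_2,x_3$ of a trio, the *feet*. The paths share only the centre and meet $S$ only in the feet.

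Apart from classical facts, we rely on two published results.

**Theorem D** ([6, (4.6)]). *If $G\ne K_4$, and $H$ is non-planar and contains a $G$-subdivision, then some $G$-subdivision in $H$ has a jump, a free cross or a triad.*

This is [6, (4.6)] for the disk system of faces. Its remaining outcome, local planarity, would make $H$ planar.

**Lemma E** (Fabila-Monroy and Wood [1, Lemma 7]). *Suppose a graph has a cycle through $a,b,c,d$ in this order, and an $a$–$c$ path disjoint from a $b$–$d$ path. Then it has four disjoint, pairwise adjacent, connected subgraphs containing $a,b,c,d$ respectively.*

The two paths in Lemma E may meet the cycle arbitrarily.

**Lemma 5.** *Let $X$ be a trio of $S$.*

*(a) If a segment contains two vertices of $X$, they are its ends.*

*(b) Suppose $S=G$, or no segment contains two vertices of $X$. Then $S-X$ has exactly two components, called the* sides *of $X$. Each contains a branch vertex and a neighbour of every vertex of $X$.*

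*Proof.* Write $X=\{x_1,x_2,x_3\}$. If $x_1$ is internal to a segment containing $x_2$, then a face containing $x_1,x_3$ contains $X$. This proves (a).

For (b), draw $S$ on the sphere. Join each pair in $X$ along its edge if it has one, and otherwise through the region bounded by a common face. No face contains $X$, so we obtain a simple closed curve. Each of its two open discs contains a vertex, since otherwise that disc would lie in one region whose boundary contains $X$. Thus $S-X$ is disconnected.

By hypothesis, each component contains a branch vertex. By 3-connectivity of $G$, each is then adjacent to all of $X$. Three components would give a $K_{3,3}$ minor. ∎

**Lemma 6.** *Suppose $G\ne K_4$. Let $v$ be a branch vertex of degree three with segments $Z_1,Z_2,Z_3$, and let $x_i\in V(Z_i)-\{v\}$. Then $\{x_1,x_2,x_3\}$ is a trio.*

We call such a trio *local at $v$*.

*Proof.* The three vertices are pairwise cofacial. Suppose a face $C$ contains them all. Then $v\notin C$, since otherwise $C$ contains all three segments. So each $x_i$ is an end of $Z_i$. By (P1), $C$ meets the face through $Z_i,Z_j$ in a segment joining $x_i,x_j$. Thus $v,x_1,x_2,x_3$ span a $K_4$ in $G$ whose four triangles are faces. By (P2), $G=K_4$. ∎

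**Lemma 7.** *Let $Y$ be a set of four pairwise cofacial vertices of $G$ that is contained in no face. Then the neighbourhood of each component of $G-Y$ is a 3-cut.*

*Proof.* Join each non-adjacent pair in $Y$ inside a common face. No face contains $Y$, so this needs no crossings. Each component of $G-Y$ lies in one triangular region of the resulting $K_4$. It therefore has exactly three neighbours, and they separate it from the fourth vertex of $Y$. ∎

**Lemma 8.** *Suppose $G(xy,v)$ is a minor of $H$, but no jump extension of $G$ is. Then $v$ is cofacial with $x$ and with $y$. Moreover, either $\{x,y,v\}$ lies on a face, or it is a trio and $G(xy,v)$ is a T-extension.*

*Proof.* For the first statement, contract the new vertex into $x$ or into $y$. The second follows from Lemma 5(b). ∎

Let $Z\subseteq V(H)$. A *tripod on $Z$ with feet* $t_1,t_2,t_3\in Z$ consists of three paths $L_1,L_2,L_3$, the *legs*, and two connected vertex sets $D_1,D_2$, such that:

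- the five parts are pairwise disjoint and meet $Z$ only in the feet;
- $L_i$ joins $t_i$ to a vertex $s_i$ that has a neighbour in each of $D_1,D_2$.

The leg $L_i$ is *trivial* if $s_i=t_i$. The next lemma is a form of the tripod argument of Robertson, Seymour and Thomas [8, §3].

**Lemma 9.** *If $|Z|\ge5$ and there is a tripod on $Z$, then there is one with the same feet, with legs contained in the original legs, in which $D_1$ has a neighbour in $Z-\{t_1,t_2,t_3\}$.*

*Proof.* Choose a tripod with these feet whose legs are contained in the original legs and have minimum total length. By almost 4-connectivity, $H-\{s_1,s_2,s_3\}$ has a path from $D_1\cup D_2$ to $Z\cup V(L_1\cup L_2\cup L_3)$. Take a shortest one. We may assume it starts in $D_1$. Add its interior to $D_1$, and let $q$ be its other end.

If $q\in L_i$, add $s_iL_iq-q$ to $D_2$ and replace $L_i$ by $qL_it_i$. This gives a tripod with shorter legs, a contradiction. Hence $q\in Z-\{t_1,t_2,t_3\}$. ∎

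## 3. Proof of Theorem 1

Suppose first that $G=K_4$. Every 3-connected non-planar graph other than $K_5$ contains a subdivision of $K_{3,3}$ [2], and that is a $K_4$-subdivision with a jump.

Now let $G\ne K_4$, and suppose that no $G$-subdivision in $H$ has a jump or a free cross. We combine the reroutings and triad exchange of [6] with a maximal-component choice in the style of Tutte [9].

In (1) and (2), $S$ is any $G$-subdivision in $H$, and $Q$ is a triad with set of feet $X=\{x_1,x_2,x_3\}$.

**(1)** *No segment contains two feet of $Q$. Moreover, one side of $X$ contains at least two branch vertices.*

If a segment contains $x_1,x_2$, they are its ends. Replacing it by $Q_1\cup Q_2$ makes $Q_3$ a jump, as in [6, (5.3)]. So Lemma 5(b) applies. If each side has just one branch vertex, then $|V(G)|\ge5$ forces all three feet to be branch vertices. They are pairwise non-adjacent in $G$, so they have degree at most two, a contradiction.

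**(2)** *Let $P$ be an $S$-path disjoint from $Q$ with ends in different sides of $X$. Then either*

*(i) one segment contains both ends of $P$; or*

*(ii) $X$ is local at a vertex $v$, and, after renumbering, there are segments $Z_1,Z_2$ at $v$ such that the path $Z_1\cup Z_2$ contains distinct vertices $p_1,x_1,v,p_2,x_2$ in this order, where $p_1,p_2$ are the ends of $P$.*

Since $P$ is not a jump, its ends lie on a face $C$. They are separated on $C$ by two vertices of $X$, say $x_1,x_2$, and $x_3\notin C$. So $P$ and $Q_1\cup Q_2$ form a cross on $C$.

Assume (i) fails. By (1) the cross satisfies (F1), so it violates (F2). Let $Z_1,Z_2$ be segments with a common end $v$ that contain its four feet, and let $v_i$ be the other end of $Z_i$. By (F1), each $Z_i$ contains exactly one end of each path, and $v$ is not a foot. Hence $Z_1,Z_2\subseteq C$. The feet alternate, so by symmetry the order from $v_1$ to $v_2$ is $p_1,x_1,v,p_2,x_2$.

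Let $C_i\ne C$ be the other face containing $Z_i$. Since $x_1$ is internal to $Z_1$ and cofacial with $x_3$, we have $x_3\in C_1$. Replace $Z_1,Z_2$ by
$$Z_1'=vZ_2p_2\cup P\cup p_1Z_1v_1,\qquad Z_2'=vZ_1x_1\cup Q_1\cup Q_2\cup x_2Z_2v_2 .$$
In the resulting $G$-subdivision, $Q_3$ joins an internal vertex of $Z_2'$ to $x_3$. It is not a jump, so $x_3\in C_2$.

The distinct faces $C_1,C_2$ therefore share a segment $Z_3$ containing $v$ and $x_3$. The three segments $Z_1,Z_2,Z_3$ are pairwise cofacial, so $v$ has degree three. Thus (ii) holds.

We now make the extremal choice. Choose a $G$-subdivision $S$ and the vertex set $T$ of a component of $H-V(S)$ such that the neighbourhood $N(T)$ contains a trio and, subject to this, $|T|$ is maximum. Such a pair exists by Theorem D. There are no jumps, so the vertices of $N(T)$ are pairwise cofacial. Every trio $X\subseteq N(T)$ is the set of feet of a triad in $T\cup X$, so (1) applies to it.

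**(3)** *If $X\subseteq N(T)$ is a trio, no path in $H-(T\cup X)$ joins its sides.*

Otherwise a shortest such path $P$ is an $S$-path, and (2) applies.

In case (i), let $p,p'$ be the ends of $P$, on a segment $Z$. The interior of $pZp'$ contains a vertex of $X$, say $x_1$, and $x_2,x_3\notin Z$. Replace $pZp'$ by $P$ to obtain $S'$. Some component $T'$ of $H-V(S')$ contains $T\cup\{x_1\}$ and is adjacent to $p,p',x_2,x_3$.

The unique face containing $x_2,x_3$ does not contain $Z$, so it misses one of $p,p'$, say $p$. The same is true in $S'$. As $S'$ has no jump, $\{p,x_2,x_3\}$ is a trio of $S'$. This contradicts the maximality of $T$.

In case (ii), replace $p_1Z_1v$ by $P$. This gives a $G$-subdivision $S'$ in which $p_2$ replaces the branch vertex $v$. Some component of $H-V(S')$ contains $T\cup\{x_1\}$ and is adjacent to $p_1,x_2,x_3$. These vertices lie one on each segment at $p_2$, so they form a trio by Lemma 6. Again this contradicts maximality.

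**(4)** *If a side $A$ of a trio $X\subseteq N(T)$ is disjoint from $N(T)$, then $|A|=1$.*

Let $B$ be the other side. If $|A|\ge2$, then $H-X$ has a path from $A$ to $B\cup T$, by almost 4-connectivity. A shortest such path cannot end in $B$, by (3). It cannot end in $T$ either, because $N(T)\subseteq B\cup X$.

**(5)** *$N(T)$ contains a local trio.*

Choose a trio $X=\{x_1,x_2,x_3\}\subseteq N(T)$ and a side $A$ with $|A|$ minimum. Let $B$ be the other side. If $|A|=1$, then $X$ is local. Otherwise (4) gives a vertex $y\in A\cap N(T)$.

Let $\{i,j,k\}=\{1,2,3\}$. If $\{x_i,x_j,y\}$ were a trio, the connected set $B\cup\{x_k\}$ would lie in one of its sides. The other side would lie in $A-\{y\}$, contrary to minimality. So $\{x_i,x_j,y\}$ lies on a face $C_{ij}$.

These three faces are distinct. Hence $C_{ij}\cap C_{ik}$ is a segment containing $y$ and $x_i$. The three segments so obtained are distinct by (1), and they are pairwise cofacial. Thus $y$ has degree three and $X$ is local at $y$.

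To finish, take a trio in $N(T)$ that is local at a vertex $v$, with segments $Z_1,Z_2,Z_3$. Let $x_i$ be the vertex of $N(T)$ farthest from $v$ on $Z_i$. By Lemma 6, $X=\{x_1,x_2,x_3\}$ is again a trio. Its side $A$ containing $v$ has only one branch vertex. By (1) and (4), the other side contains a vertex $y\in N(T)$. By the choice of the $x_i$, we have $y\notin Z_1\cup Z_2\cup Z_3$.

Take a triad $Q$ in $T\cup X$ with feet $X$ and centre $v'$. Take a path $P$ from $Q-X$ to $y$ with interior in $T-V(Q)$. Then $S'=(S-A)\cup Q$ is a $G$-subdivision, and $\bigcup_i vZ_ix_i$ is a triad of $S'$ with feet $X$. The path $P$ is an $S'$-path that avoids this triad and joins the sides of $X$.

Apply (2) to $S'$. By (1), $X$ is local only at $v'$. In either outcome, therefore, $y$ lies on a segment of $S'$ at $v'$. This puts $y$ in $Z_1\cup Z_2\cup Z_3$, a contradiction. ∎

## 4. Proof of Theorem 2

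Let $d$ be a vertex of degree three in $G$. Put $N=N(d)$ and $G^-=G-d-E(G[N])$. For $w\in V(G^-)-N$, define an extension $G_w$ as follows.

- If $d,w$ are not cofacial, $G_w$ is the jump extension $G+dw$.
- Otherwise $w$ lies on a face containing a path $x\,d\,y$ with $x,y\in N$. Faces are induced, so $xy\notin E(G)$. Let $G_w$ be the cross extension $G+dw+xy$.

We shall use the following observation twice.

$(*)$ *Suppose $N$ spans exactly one edge. Add to $G^-$ two vertices $p_1,p_2$ adjacent to all of $N$, and the edge $p_1w$. The resulting graph has a $G_w$ minor.*

Indeed, $G_w[N]$ has at most two edges, so some vertex of $N$ meets them all. Contract $p_2$ into that vertex and use $p_1$ as $d$.

**Lemma 10.** *Suppose $|V(G)|\ge6$ and $N$ spans at least one edge. Let $S$ be a $G$-subdivision in $H$, and let $S^-\subseteq S$ correspond to $G^-$. If there is a tripod on $V(S^-)$ with feet $N$ and at least two trivial legs, then a jump or cross extension of $G$ is a minor of $H$.*

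*Proof.* By Lemma 9 we may assume that $D_1$ has a neighbour $q\in V(S^-)-N$. Since $N$ is independent in $G^-$, we can contract $q$ along a segment into a branch vertex $w\notin N$, taking $w=q$ if $q$ is a branch vertex. If $N$ spans one edge, contract the legs and apply $(*)$.

Suppose $N$ spans at least two edges. Two of the corresponding segments, together with two segments at $d$, form a cycle $K$ through $N$ in
$$J=H-(V(S^-)-N).$$
We may assume that $K$ meets $D_1$. If it does not, take two feet with trivial legs, and replace the arc of $K$ between them that avoids the third foot by a path through $D_1$.

Take a shortest path in $D_1$ from a neighbour of $q$ to $K$, and contract it to a vertex $z$. Label $N=\{a,b,c\}$ so that $z,a,b,c$ occur on $K$ in this order. There is a $z$–$b$ path through $D_1$ and the leg at $b$. There is a disjoint $a$–$c$ path through $D_2$ and the other two legs.

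By Lemma E, $J$ has four disjoint, pairwise adjacent, connected subgraphs containing $a,b,c$ and a neighbour of $q$, respectively. Use the last one as $d$. Together with $S^-$, they give a $G_w$ minor. ∎

*Proof of Theorem 2.* Assume that no jump or cross extension of $G$ is a minor of $H$. By Theorem 1, some $G$-subdivision $S$ has a jump or a free cross.

We first exclude a free cross on a face $C$ with at least four segments, as in [6, (6.6)]. If $C$ contains four disjoint paths from the feet to the branch vertices, we may take each to contain just one branch vertex. Contracting them gives a cross extension.

Otherwise, by Menger's theorem, some three vertices meet all such paths. They divide $C$ into three arcs. One arc has a branch vertex in its interior and hence no foot there, so the other two arcs contain all the feet. An arc with a foot in its interior has no branch vertex there, so it lies in a segment. If both remaining arcs have a foot in the interior, the feet lie in one segment or in two segments that meet. If not, one segment contains three feet. Both possibilities contradict freeness.

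Three cases remain. In the first two there is a jump $P$. Its ends are not both branch vertices, so let one end be internal to $S_{xy}$, and call the other end $q$.

**Case 1: $q$ is a branch vertex $v$, or is internal to a segment meeting $S_{xy}$, say $S_{xv}$.** Then $G(xy,v)$ is a minor of $H$, and no face contains $\{x,y,v\}$. By Lemma 8 it is a T-extension.

**Case 2: $q$ is internal to a segment $S_{vw}$ disjoint from $S_{xy}$.** Put $Y=\{x,y,v,w\}$. No face contains $Y$. All of $G(xy,v)$, $G(xy,w)$, $G(vw,x)$ and $G(vw,y)$ are minors of $H$.

**Case 3: there is a free cross $P_1,P_2$ on a face $C$ with just three branch vertices $a,b,c$.** By (F2), each segment of $C$ has a foot in its interior.

For $t\in\{a,b,c\}$, choose an arc $R_t$ of $C$ that contains $t$ and joins two consecutive feet. It contains no other branch vertex, and it has one end on each $P_i$. Let $D_i$ consist of the vertices of $P_i$ and of the three subpaths of the $R_t$ from $t$ to $P_i$, with $a,b,c$ removed. Then $D_1,D_2$ are disjoint and connected, and each contains a neighbour of each of $a,b,c$.

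Since $|V(G)|\ge5$, there is a path in $H-\{a,b,c\}$ from $D_1\cup D_2$ to $V(S)-V(C)$. Take a shortest one, starting in $D_1$, say. Its other end can be contracted along a segment into a branch vertex $w\notin\{a,b,c\}$. Using $D_1$ as the subdividing vertex and contracting $D_2$ into $c$ gives a $G(ab,w)$ minor. Likewise $G(bc,w)$ and $G(ca,w)$ are minors. Put $Y=\{a,b,c,w\}$. No face contains $Y$.

In Cases 2 and 3, Lemma 8 shows that the vertices of $Y$ are pairwise cofacial. By Lemma 7, the neighbourhood of each component of $G-Y$ is a 3-cut. In Case 3 this cut is not the face $\{a,b,c\}$. So one of the listed minors is a T-extension at this cut. Since $G-Y$ is non-empty, the first assertion of the theorem follows.

Now suppose that $G$ is not exceptional and that no T-extension at an essential cut is a minor of $H$. We find a vertex $d$ and a tripod as in Lemma 10.

In Case 1, $\{x,y,v\}=N(d)=N$ for some $d$. Let $D_1$ be the union of the segments at $d$, minus $N$. Let $D_2$ be $S_{xy}\cup P$, together with $S_{xv}$ if $q\ne v$, minus $N$. All three legs are trivial.

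In Cases 2 and 3, some component of $G-Y$ has at least two vertices. Otherwise $G$ would be exceptional, since each of the cuts above spans an edge. The neighbourhood of this component is an inessential cut, so it equals $N(d)$, where $d$ is the fourth vertex of $Y$.

- In Case 2 we may assume $d=w$. Take trivial legs at $x,y$ and the leg $qS_{vw}v$. Let $D_1$ be the union of the segments at $d$ minus the legs, and let $D_2=V(S_{xy}\cup P)-\{x,y,q\}$.
- In Case 3 we may assume $d=c$. Take trivial legs at $a,b$, the leg $S_{cw}$, and the sets $D_1,D_2$ already constructed.

In each case $d$ has degree three and lies in a triangle. Thus $|V(G)|\ge6$, since otherwise the set $V(G)-\{d\}$ shows that $G$ is exceptional. Lemma 10 now gives a contradiction. ∎

## 5. Proof of Theorem 4

The next lemma appears for weakly 4-connected $H$ in [3, §4], where it is attributed to Johnson and Thomas [4].

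**Lemma 11.** *Let $G^-$ be any graph on at least five vertices, and let $N=\{x_1,x_2,x_3\}$ be an independent set of non-isolated vertices. Let $M$ be obtained by adding two vertices $p_1,p_2$, each with neighbourhood $N$. If $M$ is a minor of $H$, then so is a graph obtained from $M$ by either*

*($\alpha$) adding an edge $p_1w$ with $w\in V(G^-)-N$; or*

*($\beta$) splitting some $x_i$ into $x^1,x^2$, where $x^j$ receives the edge to $p_j$ and at least one edge of $G^-$.*

*Proof.* Represent the vertices of $M$ by disjoint trees in $H$, and its edges by edges between those trees. In the tree for $x_i$, let $X_i$ be the minimal subtree containing the ends of the edges that represent edges of $G^-$. Deleting any edge of $X_i$ leaves such an end in each part.

In the tree for $x_i$, consider the paths to $X_i$ from the ends of the edges representing $p_1x_i$ and $p_2x_i$. If they reach $X_i$ at different vertices, cutting an edge between those vertices gives ($\beta$). Otherwise they reach it at the same vertex $t_i$, and they intersect in a path $L_i$. Add their remaining vertices to the trees for $p_1$ and $p_2$, respectively.

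Let $Z$ consist of the vertices of $X_1,X_2,X_3$ and of the trees for $V(G^-)-N$. We have a tripod on $Z$ with legs $L_i$. By Lemma 9 we may assume that $D_1$ has a neighbour $q\in Z-\{t_1,t_2,t_3\}$. If $q\in X_i$, cutting an edge of $X_i$ between $q$ and $t_i$ gives ($\beta$). Otherwise ($\alpha$) holds. ∎

Let $G,H$ be as in Theorem 4, and suppose that none of its outcomes holds.

### Step 1. No T-extension of $G$ is a minor of $H$

Suppose $G(xy,v)$ is such a minor. By Lemma 8, $\{x,y,v\}$ is a trio. If $xv\in E(G)$, the curve in Lemma 5 runs along $xy$ and $xv$, and $x$ has a neighbour on each side of it. Then $G(xy,v)-xv$ is a non-planar split of $x$. The case $yv\in E(G)$ is symmetric.

Therefore every cut at which $H$ has a T-extension minor spans exactly one edge, and so is inessential.

Write our cut as $N=N(d)=\{x_1,x_2,x_3\}$, and define $G^-$ as in Section 4. Each vertex of $N$ has a neighbour in $G^-$, and $v$ has at least two. Thus Lemma 11 applies with $M=G(xy,v)$. Outcome ($\alpha$) is excluded by $(*)$, so ($\beta$) holds. We may assume that $x_1$ is split and that the edge in $N$ is $x_1x_2$ or $x_2x_3$.

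Let $C$ be the face containing $x_2\,d\,x_1$. List the neighbours of $x_1$ in $G^-$ as $w_1,\dots,w_k$ in cyclic order, starting from $d$ and turning first across $C$. Let $W_j$ be the set of those assigned to $x^j$. By the symmetry between $p_1$ and $p_2$, assume $w_1\in W_1$.

Suppose $x_1x_2\in E(G)$. The cyclic order at $x_1$ is then $d,x_2,w_1,\dots,w_k$. Use $p_1$ as $d$ and contract $p_2$ into $x_2$. The neighbours $d,x_2,w_1$ and any member of $W_2$ go alternately to $x^1$ and $x^2$. This gives (E3).

So the edge in $N$ is $x_2x_3$, and $C$ is the only face containing both $x_1$ and $x_2$. Using $p_2$ as $d$ and $p_1$ for the edge $x_2x_3$ gives a split of $x_1$, which must be planar. Hence $W_1=\{w_1,\dots,w_l\}$ for some $l<k$. The situation is now symmetric under exchanging $x_2$ with $x_3$ and $p_1$ with $p_2$, and reversing the order.

Use $p_1$ as $d$ and contract $p_2$ into $x_2$. This supplies both $x_2x_3$ and $x_2x^2$. If $|W_2|\ge2$ we obtain (E4), because $x^2$ does not lie on $C$. Thus $|W_2|=1$, and by symmetry $|W_1|=1$. The same contraction now gives $G(x_1w_2,x_2)$.

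Since $w_2\notin C$, Lemma 8 shows that $\{x_1,w_2,x_2\}$ is a 3-cut, and we saw that it must be inessential. The other two neighbours of $x_1$, namely $d$ and $w_1$, lie in different sides. The side of $d$ also contains $x_3$. Hence $N(w_1)=\{x_1,w_2,x_2\}$. By symmetry, $N(w_2)=\{x_1,w_1,x_3\}$.

The set $\{d,x_1,w_1,w_2\}$ now has only the two neighbours $x_2,x_3$. So $G$ has just these six vertices and is the prism, a contradiction.

### Step 2. Triangular faces

*If $abc$ is a face of $G$, and $G^-=G-\{ab,bc,ca\}$ and $N=\{a,b,c\}$, then the graph $M$ of Lemma 11 is not a minor of $H$.*

Suppose it is, and apply Lemma 11. In outcome ($\alpha$), the graphs $G(ab,w)$, $G(bc,w)$ and $G(ca,w)$ are all minors of $H$. By Lemmas 8 and 7, one of them is a T-extension, contrary to Step 1.

In outcome ($\beta$), say $a$ is split. Its neighbours in cyclic order are $c,b,w_1,\dots,w_k$, and we may assume $w_1$ goes to $x^1$. Contract $p_1$ into $c$ and $p_2$ into $b$. This restores $bc$. The neighbours $c,b,w_1$ and some later $w_i$ go alternately to $x^1$ and $x^2$, which gives (E3).

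### Step 3. Expansions

We use the expansion framework of [3]. An *expansion* of $G$ is obtained by repeated splits, and the edges created by the splits are *new*. Expansions are 3-connected, and contracting any set of new edges gives another expansion. For planar expansions, such a contraction induces a bijection between the faces.

Since $G$ is a minor of $H$, some expansion has a subdivision in $H$. Contracting all its new edges but one gives a split of $G$, which is planar because (E3) is excluded. Hence each tree of new edges can be drawn in a small disc around the vertex it replaces, and the expansion is planar. By Theorem 2, a jump, cross or T-extension of it is a minor of $H$.

Among all planar expansions that have such an extension as a minor of $H$, let $G'$ be any one with the fewest new edges. It has at least one new edge, by Step 1 and the exclusion of (E1) and (E2).

**Case J: a jump extension $G'+uv$ is a minor of $H$.** Contracting any new edge makes $u,v$ cofacial. So each new edge is either $uu'$ with $u'$ cofacial with $v$, or $vv'$ with $v'$ cofacial with $u$.

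Suppose there are two new edges $vv',vv''$. Take a face $C'$ containing $u,v'$ and a face $C''$ containing $u,v''$. Neither contains $v$. Both remain cycles when the two edges are contracted, so $v''\notin C'$ and $v'\notin C''$. After that contraction, (P1) gives a common edge from $u$ to the contracted vertex. But in $G'$ no vertex of $\{v,v',v''\}$ lies on both faces, a contradiction. So there is at most one new edge at $v$, and likewise at $u$. Three possibilities remain.

- *There is just one new edge, say $vv'$.* If $uv'\notin E(G')$, we have (E4). Otherwise $uv'$ and $vv'$ are not consecutive at $v'$, so $G'-uv'+uv$ is (E3).
- *The new edges are $uz$ and $vz$.* They are not consecutive at $z$. Contracting the added edge $uv$ gives (E3).
- *The new edges are $uu'$ and $vv'$, with $u'\ne v'$.* Take a face $C_1$ containing $u,v'$ and a face $C_2$ containing $u',v$. Then $v\notin C_1$ and $u\notin C_2$. In $G$ these faces share the edge between the two contracted vertices, and in $G'$ this edge must be $u'v'$. Thus $uu'\in C_1$ and $vv'\in C_2$, and we have (E5).

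So Case J is impossible for every minimal choice of $G'$.

**Case T: a T-extension $G'(xy,v)$ is a minor of $H$.** By Case J and Lemma 8, there is a face $C_x$ containing $x,v$ and a face $C_y$ containing $y,v$.

Let $f$ be a new edge. Since $G'/f$ is 3-connected, $f$ does not have both ends in $\{x,y,v\}$. By minimality and Lemma 8, these three vertices lie on a face of $G'/f$. The corresponding face $C$ of $G'$ contains $xy$ but not $v$. So $f=vd$ for some $d\in C$.

By (P1) in $G'/f$, the faces $C$ and $C_x$ share the edge $xd$. Likewise $C$ and $C_y$ share $yd$. Hence $dx,dy,dv$ are pairwise cofacial, so $d$ has degree three and $C$ is the triangle $xyd$.

A second new edge $vd'$ would make $xd$ and $xd'$ parallel in $G$. Therefore $G=G'/f$. But then $G'(xy,v)$ is the graph excluded in Step 2.

**Case X: a cross extension $G'+ac+bd$ on a face $C$ is a minor of $H$.** By minimality, each new edge joins two of $a,b,c,d$. Since $C$ is induced, it is one of $ab,bc,cd,da$.

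We claim that if $ab$ is new, then $bc\notin E(G')$. Suppose otherwise. Let $G_1=G'/ab$, with contracted vertex $u$. List the edges at $u$ cyclically as $e_1,\dots,e_k$, where $e_1=uc$ and $e_k$ lie on $C$. In $G'$, the vertex $b$ carries $e_1,\dots,e_j$ for some $2\le j\le k-2$.

No face of $G_1$ containing one of $e_2,\dots,e_j$ contains $d$. Indeed, such a face would share an edge $ud$ with $C$. That edge would be $e_k$, which is consecutive to none of $e_2,\dots,e_j$.

Put $G''=G'-bc+ac$, so that $G''+bd$ is a minor of $H$. If $j\ge3$, then $G''$ is a planar expansion with as many new edges as $G'$, and $G''+bd$ is a jump extension. This contradicts Case J. If $j=2$, then $G''+bd=G_1(e_2,d)$, and Lemma 8 contradicts minimality. This proves the claim.

By the claim and symmetry, we may assume that $ab$ is new and $bc,da\notin E(G')$. If $cd$ is not new, we have (E6). If it is new, we have (E7). This final contradiction proves Theorem 4. ∎

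## 6. Sharpness

The exceptions in Theorems 1 and 4 are necessary. A $K_4$-subdivision needs at least two subdividing vertices to have a jump or a free cross, which is impossible in $K_5$. Also, $K_4$ has no enlargement and no 3-cut. The prism has no essential cut, and its only enlargements are cross extensions, which have $K_5$ minors. But it is a minor of the Wagner graph $V_8$, which is almost 4-connected and non-planar and has no $K_5$ minor.

**Proposition 12.** *The conclusion of Theorem B fails for an almost 4-connected planar graph on eight vertices.*

*Proof.* Let $Y=\{x,y,v,w\}$ be a colour class of the cube, and let $G$ be the cube plus $xy$ and $vw$. This graph is planar and almost 4-connected. Obtain $H$ by subdividing these two edges with vertices $m,n$ and adding $mn$. Then $H$ is non-planar, since $H/mn$ is bipartite with 9 vertices and 16 edges.

Any two vertices of $Y$ are joined in $H$ by four internally disjoint paths. So if $|X|\le3$, the set $Y-X$ lies in one component of $H-X$. Any other component is a single vertex with neighbourhood $X$, and there is at most one such vertex. Thus $H$ is almost 4-connected.

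The graph $H$ has 10 vertices and 17 edges. A cross extension of $G$ has 8 vertices and 16 edges, so it is not a minor. A jump extension has 15 edges, so it would have to arise from two contractions with no further loss of edges.

Contracting any edge other than $mn$ creates a vertex of degree at least five. So the added edge must have an end in $Y$, and its other end must be the antipodal vertex of the cube. Such a jump extension has exactly one vertex of degree above four. That vertex has degree five and is adjacent to every vertex of degree three.

These degrees force the contracted edges to be $mn$ and a cube edge $ut$, with $u\in Y$. But then the vertex of degree five is not adjacent to the antipode of $u$, which has degree three. ∎

For $k\ge5$, let $R_k$ be obtained from the $k$-antiprism by adding two *poles*, each adjacent to one of its two $k$-gons. This is a planar triangulation without separating triangles, so it is 4-connected. All its vertices other than the poles have degree five.

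**Proposition 13.** *For $G=R_k$ there is a 4-connected non-planar graph $H$ with exactly one $G$-subdivision, and this subdivision has no jump. Hence crosses on triangular faces cannot be omitted from Theorems A and 1.*

*Proof.* Take a face $abc$ without a pole. Let $a',b',c'$ be the third vertices of the other faces on $bc,ca,ab$. Subdivide $bc,ca,ab$ with $p,q,r$ to obtain $S$, and put
$$H=S+pa'+qb'+rc'+pa+qr .$$
Each of $p,q,r$ has four paths to $V(G)$ that share only their first vertex, so $H$ is 4-connected. The edges $pa$ and $qr$ must be drawn in the same face of $S$, where they cross, so $H$ is non-planar. None of the five added edges is a jump.

The vertices $p,q,r$ have degree four, so every $G$-subdivision has $V(G)$ as its set of branch vertices. This set spans only $|E(G)|-3$ edges of $H$. All these edges must therefore be segments, and each of $p,q,r$ must be the middle vertex of a segment of length two with non-adjacent ends. This forces the segments $aqc$ and $arb$. The degrees of $b$ and $c$ then force $bpc$. So the subdivision is $S$. ∎

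**Proposition 14.** *T-extensions cannot be omitted from Theorem 2, even for arbitrarily large triangulations $G$ and 4-connected $H$.*

*Proof.* Let $k\ge16$. Choose a face $xyv$ of $R_k$ without a pole, with $x,y$ on the same $k$-gon. Glue two copies of $R_k$ along this face to obtain $G$. Let $d,e$ be the two poles adjacent to $x$ and $y$. Obtain $H$ by subdividing $xy$ with $m$ and adding $md,me,mv$. Then $H-mv$ is a triangulation without separating triangles, so $H$ is 4-connected and non-planar.

The graph $G$ has no cross extension. Suppose a jump extension is a minor of $H$. It is then a spanning subgraph of the simple graph $H/f$ for some edge $f$. In particular, $H/f$ has minimum degree at least five and has four vertices of degree at least $k$.

Merging two non-poles gives degree at most 15, and each common neighbour of the ends of $f$ loses one from its degree. Hence all such common neighbours lie in $\{x,y,v,d,e\}$.

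Suppose $f$ is not incident with $m$. We may assume it lies in the copy of $R_k$ containing $d$. It is none of $xd,yd,xv,yv$, since $m$ would be a common neighbour. So the third vertices of its two faces in $R_k$ lie in $\{x,y,v,d\}$. They are non-adjacent in $R_k$, which has no $K_4$ subgraph, so they are $v$ and $d$. Their only common neighbours in $R_k$ are $x$ and $y$. But $xy\notin E(H)$, a contradiction.

If $f$ is $mx$ or $my$, then $H/f=G$ is planar. If $f$ is $md$, $me$ or $mv$, then $H/f$ has only five vertices of degree at least eight, whereas $G$ has seven. Both are impossible. ∎
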